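\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathrm{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the weak cross-product inequality]
{A short proof of the weak cross-product inequality for linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Pak and Panova showed that the \emph{cross-product conjecture} for linear
extensions holds up to a factor $\frac12+\ve$, with an explicit $\ve>0$.
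We give a short proof of their theorem, with a larger $\ve$ in each of its three
inequalities. The proof uses the Alexandrov--Fenchel inequality and one counting
lemma for words.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{cross-product conjecture} arose in the work of Brightwell, Felsner and
Trotter on the $\frac13$--$\frac23$ conjecture \cite{BFT}. Chan, Pak and Panova
\cite{CPP} established a weak form of it for all finite posets. The purpose of this
note is to simplify their proof.

Throughout, $P=(X,\prec)$ is a poset on $n$ elements, and $x,y,z\in X$ are distinct.
For $k,\ell\ge1$, write $\cF(k,\ell)$ for the set of \emph{linear extensions}, i.e.\
order-preserving bijections $L:X\to\{1,\dots,n\}$, which satisfy
\[
L(y)-L(x)=k \qquad\text{and}\qquad L(z)-L(y)=\ell .
\]
Their number is denoted by $\F(k,\ell)$.

\begin{conj}[{Cross-product conjecture \cite[Conj.~3.1]{BFT}}]\label{conj:CPC}
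For all $k,\ell\ge1$,
\[
\F(k+1,\ell)\,\F(k,\ell+1)\ \ge\ \F(k,\ell)\,\F(k+1,\ell+1).
\]
\end{conj}

Known cases include $k=\ell=1$ \cite[Thm~3.2]{BFT} and posets of width two
\cite[Thm~1.4]{CPP1}. The recent paper \cite[\S2.2]{ACPP} reports the general case
as open. We consider the weaker inequality
\begin{equation}\label{eq:weak}\tag{$\ve$-CPC}
\F(k+1,\ell)\,\F(k,\ell+1)\ \ge\ \big(\tfrac12+\ve\big)\,\F(k,\ell)\,\F(k+1,\ell+1).
\end{equation}

\begin{thm}[Main theorem]\label{t:main}
Let $P$, $x,y,z$ be as above, and let $k,\ell\ge1$.
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:weak} always holds with $\ve=1/(4nk\ell)$.
\item[(ii)] If\/ $\F(k+2,\ell)\,\F(k,\ell+2)>0$, it holds with
$\ve=1/(2n\sqrt{k\ell})$.
\item[(iii)] If\/ $\F(k+2,\ell)=\F(k,\ell+2)=0$ and\/
$\F(k,\ell)\,\F(k+1,\ell+1)>0$, then
\[
\F(k+1,\ell)\,\F(k,\ell+1)\ =\ \F(k,\ell)\,\F(k+1,\ell+1).
\]
\end{enumerate}
\end{thm}

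This implies all four statements of \cite[Thm~1.2]{CPP}. These are the equality~(iii),
and \eqref{eq:weak} with
\[
\ve\ =\ \begin{cases}
1/(4n\sqrt{k\ell}) & \text{if } \F(k+2,\ell)>0 \text{ and } \F(k,\ell+2)>0,\\
1/(16nk\ell^2) & \text{if } \F(k+2,\ell)>0 \text{ and } \F(k,\ell+2)=0,\\
1/(16nk^2\ell) & \text{if } \F(k+2,\ell)=0 \text{ and } \F(k,\ell+2)>0.
\end{cases}
\]

For $\ve=0$, the inequality follows from Favard's inequality for mixed volumes
\cite[Thm~3.1]{CPP}. According to \cite[\S1]{CPP}, this case was also found by
Shenfeld, and by Ross, S\"uss and Wannerer; see \cite[Cor.~4.5]{RS} for a later
generalization. For $\ve>0$, the only earlier proof we know is that of \cite{CPP}.
It combines two refinements of Favard's inequality, three injections with ten cases
among them, and a description of the support of $\F$ derived from the existence
theorem \cite[Thm~1.12]{CPP2}.

We keep the framework of \cite{CPP}, namely mixed volumes followed by moves on words.
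Two observations remove most of the work. First, a single substitution into the
Alexandrov--Fenchel inequality gives an $\ve$ which involves only the ratios
$\F(i+1,j)/\F(i,j+1)$, so one counting lemma is enough. Second, it pays to ask at the
outset whether $y$ is comparable to every element. If it is, then $\F$ factors. If it
is not, then the same lemma handles the vanishing cases, and no description of the
support is needed. The only results we use without proof are the classical facts
in~\S\ref{ss:AF}.

\subsection*{Paper structure}
Sections~\ref{s:mixed} and~\ref{s:poset} contain the geometry, and
Section~\ref{s:words} contains the counting lemma. They are combined in
Section~\ref{s:proof}. Section~\ref{s:finrem} has further comparisons with \cite{CPP}.

\section{An inequality for mixed volumes}\label{s:mixed}

\subsection{Classical facts}\label{ss:AF}
A \emph{convex body} is a nonempty compact convex subset of $\rr^d$, possibly with
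empty interior. The \emph{mixed volume} $\V(K_1,\dots,K_d)$ of convex bodies is
nonnegative, symmetric, and linear in each argument under Minkowski combinations
with positive coefficients. For $\alpha,\beta,\gamma>0$, it satisfies Minkowski's
formula
\begin{equation}\label{eq:Mink}
\Vol(\alpha A+\beta B+\gamma C)\ =\ \sum_{i+j+m=d} d!\,\V\big(A[i],B[j],C[m]\big)\,
\frac{\alpha^i\beta^j\gamma^m}{i!\,j!\,m!}\,,
\end{equation}
where $A[i]$ stands for $i$ copies of $A$; see \cite[\S5.1]{Sch}.
Fix convex bodies $Q_1,\dots,Q_{d-2}$, and put
$\ip{K}{K'}:=d!\,\V(K,K',Q_1,\dots,Q_{d-2})$.

\begin{thm}[{Alexandrov--Fenchel inequality, see \cite[Thm~7.3.1]{Sch}}]\label{t:AF}
All convex bodies $K,K'\subset\rr^d$ satisfy
$\ip{K}{K'}^2\ge\ip{K}{K}\,\ip{K'}{K'}$.
\end{thm}

\subsection{Favard's inequality with a remainder}
For convex bodies $A,B,C$, let
\[
a=\ip AA,\quad b=\ip BB,\quad c=\ip CC,\quad
p=\ip AC,\quad q=\ip BC,\quad r=\ip AB .
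\]

\begin{lemma}\label{l:Favard}
If $cr>0$, then $p,q>0$ and
\begin{equation}\label{eq:key}
\frac{pq}{cr}\ \ge\ \frac12\,+\,\frac14\left(\frac ar\cdot\frac qp\,+\,
\frac br\cdot\frac pq\right).
\end{equation}
\end{lemma}

\begin{proof}
For $s,t>0$, Theorem~\ref{t:AF} with $K=sA+tB$ and $K'=C$ reads
\[
(sp+tq)^2\ \ge\ c\,(s^2a+2st\,r+t^2b).
\]
If $p=0$, then $t=1$ gives $q^2\ge 2crs$ for all $s>0$, which is absurd. Thus $p>0$,
and likewise $q>0$. Now take $s=q$, $t=p$, and divide by $4cpqr$.
\end{proof}

\section{Linear extensions as mixed volumes}\label{s:poset}

\subsection{Conventions}\label{ss:conv}
Theorem~\ref{t:main} is trivial unless $\F(k,\ell)\,\F(k+1,\ell+1)>0$, which we assume
from now on. In particular, $n\ge k+\ell+3$, and some linear extension has $x,y,z$ in
this order. We may therefore add the relations $x\prec y\prec z$ to $P$ and take the
transitive closure. This changes none of the sets $\cF(i,j)$ with $i,j\ge1$.

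We identify a linear extension $L$ with the word
\[
L^{-1}(1)\cdots L^{-1}(n)\ =\ W_0\;x\;W_1\;y\;W_2\;z\;W_3\,,
\]
where the \emph{blocks} $W_0,\dots,W_3$ may be empty. This word is in $\cF(i,j)$ if
and only if $|W_1|=i-1$ and $|W_2|=j-1$. By \emph{duality} we mean reversing the order
of $P$ and exchanging $x$ with~$z$. It reverses all words and turns $\F(i,j)$
into $\F(j,i)$.

\subsection{Slices of the order polytope}
The following construction is due to Stanley \cite{Sta} and Kahn and Saks \cite{KS},
and was adapted to $\F$ in \cite[Lemma~3.2]{CPP}. We include the proof.

For $\alpha,\beta,\gamma\ge0$, let $K(\alpha,\beta,\gamma)$ be the polytope of weakly
order-preserving maps
\[
f:X\to[0,\alpha+\beta+\gamma]\qquad\text{with}\qquad
f(y)-f(x)=\alpha,\quad f(z)-f(y)=\beta .
\]
Since $f(y)$ and $f(z)$ are determined by $f(x)$, we drop these two coordinates and
view the polytope in $\rr^d$, where $d=n-2$. Let $A:=K(1,0,0)$, $B:=K(0,1,0)$ and
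$C:=K(0,0,1)$. These are nonempty: they contain the indicator functions of
$\{u: u\succeq y\}$, $\{u:u\succeq z\}$ and $\varnothing$, respectively.

\begin{lemma}\label{l:volume}
For $i,j\ge1$ with $i+j\le n$,
\[
\F(i,j)\ =\ d!\,\V\big(A[i-1],\,B[j-1],\,C[n-i-j]\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma>0$. We first check that
$K(\alpha,\beta,\gamma)=\alpha A+\beta B+\gamma C$. The inclusion $\supseteq$ is clear.
Given $f\in K(\alpha,\beta,\gamma)$, cut $[0,\alpha+\beta+\gamma]$ into
$I_1=[f(x),f(y)]$, $I_2=[f(y),f(z)]$ and the remainder $I_3$. Let $f_m(u)$ be the
length of $I_m\cap[0,f(u)]$. Then $f=f_1+f_2+f_3$, with $f_1\in\alpha A$,
$f_2\in\beta B$ and $f_3\in\gamma C$.

Up to sets of measure zero, $K(\alpha,\beta,\gamma)$ is partitioned into pieces indexed
by linear extensions, where $f$ is in the piece of a word if it increases along that
word. On the piece of a word in $\cF(i,j)$, subtract $f(x)$ from the coordinates in
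$W_1$, subtract $f(x)+\alpha$ from those in $W_2$, and subtract $\alpha+\beta$ from
those in $W_3$. This map preserves volume. Its image is a product of three simplices:
the coordinates in $W_1$, in $W_2$ and in $W_0\,x\,W_3$ form arbitrary increasing
sequences in $[0,\alpha]$, $[0,\beta]$ and $[0,\gamma]$, respectively. Hence
\[
\Vol(\alpha A+\beta B+\gamma C)\ =\ \sum_{i,j}\F(i,j)\,
\frac{\alpha^{i-1}\,\beta^{j-1}\,\gamma^{n-i-j}}{(i-1)!\,(j-1)!\,(n-i-j)!}\,,
\]
and it remains to compare coefficients with \eqref{eq:Mink}.
\end{proof}

\section{Ratio bounds via words}\label{s:words}

\subsection{Jumps}
Suppose that in a linear extension some letter to the left of $v$ is incomparable
to~$v$, and let $u$ be the nearest such letter. All letters between $u$ and $v$ are
$\prec v$, so none of them is $\succ u$. Thus moving $u$ to the place immediately after
$v$ gives another linear extension. We call this the \emph{right jump over}~$v$.
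Symmetrically, the \emph{left jump over}~$v$ takes the nearest letter to the right of
$v$ which is incomparable to $v$, and puts it immediately before~$v$.

\subsection{The counting lemma}
Let
\[
T:=\{u\in X\,:\,x\prec u\prec y\},\qquad
S:=\{u\in X\,:\,u\not\preceq y,\ u\not\succeq z\}.
\]
In every linear extension we have $T\subseteq W_1$ and $W_2\subseteq S$. The next lemma
is a version of \cite[Lemma~5.3]{CPP} and uses the same moves. We state its hypothesis
in terms of $S$ and $T$, so that it also gives information when $\F(i,j+1)=0$.

\begin{lemma}\label{l:count}
Let $i,j\ge1$. If $|T|<i$ and $|S|\ge j$, then\/ $\F(i+1,j)\le i\,n\,\F(i,j+1)$.
\end{lemma}

\begin{proof}
We define a map $\cF(i+1,j)\to\cF(i,j+1)$. Take a word with $|W_1|=i$ and $|W_2|=j-1$.

\smallskip
(a) If $W_1$ has a letter incomparable to $y$, make the right jump over $y$. This moves
a letter from $W_1$ to $W_2$.

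\smallskip
(b) Otherwise, all letters of $W_1$ are $\prec y$. As $|T|<i$, one of them is
incomparable to $x$. Make the left jump over $x$, which moves a letter from $W_1$ to
$W_0$. As $|S|\ge j$, some letter of $S$ lies outside $W_2$. It is either to the left
of $y$ and incomparable to $y$, or to the right of $z$ and incomparable to $z$. So we
can make the right jump over $y$ or, failing that, the left jump over $z$. This brings
a letter into $W_2$. That letter comes from $W_0$ or $W_3$, because $x$ and all letters
of $W_1$ are $\prec y$.

\smallskip
Now fix a word $W_0'\,x\,W_1'\,y\,W_2'\,z\,W_3'$ in $\cF(i,j+1)$ and count its
preimages. To undo (a), we insert the first letter of $W_2'$ into $W_1'$, in one of $i$
places. To undo the second jump in (b), we insert the first letter of $W_2'$ into $W_0'$
or the last letter of $W_2'$ into $W_3'$. This gives $|W_0'|+|W_3'|+2=n-i-j$ choices.
To undo the first jump in (b), we then insert the letter preceding $x$ into $W_1'$, in
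one of $i$ places. In total there are at most $i+i(n-i-j)\le in$ preimages.
\end{proof}

\begin{cor}\label{c:ratio}
If\/ $\F(i+1,j)$ and\/ $\F(i,j+1)$ are positive, then
\[
\frac1{jn}\ \le\ \frac{\F(i+1,j)}{\F(i,j+1)}\ \le\ in .
\]
\end{cor}

\begin{proof}
Any word in $\cF(i,j+1)$ shows that $|T|\le i-1$ and $|S|\ge j$, so Lemma~\ref{l:count}
gives the upper bound. The lower bound follows by duality.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $Q_1,\dots,Q_{d-2}$ be the list $A[k-1]$, $B[\ell-1]$, $C[n-k-\ell-2]$.
By Lemma~\ref{l:volume}, the six numbers in Lemma~\ref{l:Favard} are
\begin{alignat*}{3}
a&=\F(k+2,\ell), \qquad & b&=\F(k,\ell+2), \qquad & c&=\F(k,\ell),\\
p&=\F(k+1,\ell), \qquad & q&=\F(k,\ell+1), \qquad & r&=\F(k+1,\ell+1).
\end{alignat*}
We assumed in \S\ref{ss:conv} that $cr>0$. Hence $p,q>0$ and \eqref{eq:key} holds.

\medskip\noindent
\textbf{Case 1:} \emph{$y$ is comparable to every element.}
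A linear extension is then an arbitrary linear extension of $\{u:u\prec y\}$, followed
by $y$, followed by an arbitrary linear extension of $\{u:u\succ y\}$. The first part
determines $|W_1|$ and the last part determines $|W_2|$. Thus $\F(i,j)=g(i)\,h(j)$ for
some functions $g,h$, and $pq=cr$. This gives (i), (ii) and (iii).

\medskip\noindent
\textbf{Case 2:} \emph{$ab>0$.}
Corollary~\ref{c:ratio} with $(i,j)=(k+1,\ell)$ gives $a/r\ge1/(\ell n)$, and with
$(i,j)=(k,\ell+1)$ it gives $b/r\ge1/(kn)$. By \eqref{eq:key} and the AM--GM
inequality,
\[
\frac{pq}{cr}\ \ge\ \frac12+\frac{\sqrt{ab}}{2r}\ \ge\ \frac12+\frac1{2n\sqrt{k\ell}}\,.
\]
This gives (ii), and therefore (i). The hypothesis of (iii) does not hold here.

\medskip\noindent
\textbf{Case 3:} \emph{$ab=0$, and some element $u$ is incomparable to $y$.}
By duality we may assume $b=0$. Since $c>0$, we have $|T|<k$. It follows that
$|S|\le\ell$, for otherwise Lemma~\ref{l:count} with $(i,j)=(k,\ell+1)$ would give
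$r\le knb=0$.

So in every word of $\cF(k+1,\ell+1)$, the block $W_2$ consists of all of $S$, and in
particular contains~$u$. The left jump over $y$ therefore maps $\cF(k+1,\ell+1)$ to
$\cF(k+2,\ell)$. It is undone by returning the letter preceding $y$ to one of $\ell$
places between $y$ and $z$. Hence $r\le\ell a$.

In particular $a>0$, so the hypothesis of (iii) does not hold, and neither does that
of~(ii). Finally, Corollary~\ref{c:ratio} with $(i,j)=(k,\ell)$ gives $q/p\ge1/(kn)$,
and \eqref{eq:key} yields
\[
\frac{pq}{cr}\ \ge\ \frac12+\frac14\cdot\frac ar\cdot\frac qp\ \ge\
\frac12+\frac1{4nk\ell}\,.
\]
This gives (i), and completes the proof of Theorem~\ref{t:main}. \qed

\section{Final remarks}\label{s:finrem}

\subsection{}
Applying the Alexandrov--Fenchel inequality to a Minkowski combination is a standard
device, cf.\ \cite[\S7.4]{Sch}, and we claim no novelty for Lemma~\ref{l:Favard}.
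Without the remainder, \eqref{eq:key} is Favard's inequality; see \cite[\S8.2]{CPP} for
its history. After AM--GM it becomes \cite[Prop.~2.6]{CPP}, and Case~2 proceeds from
there as in that paper. The factorization in Case~1 appears in the proof of
\cite[Lemma~4.4]{CPP}.

\subsection{}
The main departure from \cite{CPP} is Case~3. For $b=0$, the bound in
\cite[Prop.~3.4]{CPP} is in terms of $ac/p^2$. This compares values $\F(i,j)$ with
different sums $i+j$, and requires the two further injections of
\cite[Lemmas~6.1 and~6.2]{CPP}. The ratios $a/r$ and $q/p$ keep $i+j$ fixed, and the
first of them is bounded by a single jump. The resulting $\ve$ is larger by a factor
of~$4\ell$. An improvement in the vanishing case was asked for in \cite[\S8.5]{CPP}.

\subsection{}
The factor $n$ in Lemma~\ref{l:count} cannot be removed. Let $n\ge i+j+3$, and take a
chain of $n-2$ elements with $x,y,z$ in positions $1$, $i+1$, $i+j+1$. Add one element
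below $y$, and another above the predecessor of $z$, with no further relations except
those forced by transitivity. Then $\F(i,j+1)=1$ and $\F(i+1,j)=i(n-i-j-2)$.
We do not know whether \eqref{eq:weak} holds with an absolute constant $\ve>0$.

\end{document}
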